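\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\tr}[3]{\{#1\}\,#2\,\{#3\}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sep}{\mathit{Sep}}
\newcommand{\Cp}{\mathbf{C}}
\newcommand{\Fp}{\mathbf{F}}
\newcommand{\emp}{\mathbf{emp}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\err}{\lightning}
\newcommand{\seq}{\mathbin{\fatsemi}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Concurrent Separation Logic Meets Proof Outlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

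\begin{document}
\maketitle

\begin{abstract}
The asynchronous soundness theorem of Melli\`es and Stefanesco expresses the
safety and the data-race freedom of a program verified in concurrent separation
logic (CSL) as two lifting properties, one for transitions and one for
permutation tiles. We give a short and elementary proof. The cobordisms which
interpret a code and its proof turn out to be expansions of a control graph and
of a proof outline, in which the environment does not appear. Once outlines are
allowed to contain inconsistent claims of ownership, every tile of the control
graph lifts to the outline for formal reasons, and data-race freedom comes down
to one commutation lemma on separated states. Adhesive categories and van Kampen
squares are no longer needed. The proof covers every tile containing a move of
the code, and we show that the lifting property fails for the remaining tiles.
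\end{abstract}

\section{Introduction}

In this paper, we look at a proof of concurrent separation logic
\cite{OHearn,Brookes} as a flowchart annotated with what the program owns at each
point, in the tradition of \cite{Floyd,OG}. Think of a code made of two
instructions running in parallel. Its flowchart is a square, bounded by the two
schedules, and filled with a \emph{tile} recording that the instructions belong
to different threads. If the first thread turns its memory $a$ into $a'$ and the
second turns $b$ into $b'$, the annotated square is
\begin{equation}\label{eq:square}
\begin{array}{ccc}
a*b*c & \longrightarrow & a'*b*c\\
\downarrow && \downarrow\\
a*b'*c & \longrightarrow & a'*b'*c
\end{array}
\end{equation}
where $c$ is the memory that neither of them uses. We show that this picture is
enough to prove the asynchronous soundness theorem of Melli\`es and Stefanesco
\cite{MS18,MS20}.

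\paragraph{Soundness as a lifting property.}
In \cite{MS20}, a code $C$ plays against its environment, called the Frame. It
has a stateful interpretation $\sem{C}_S$, and a stateless interpretation
$\sem{C}_L$ which only sees locks and allocations. A proof $\pi$ about $C$ has an
interpretation $\sem{\pi}_\Sep$ in which the memory is divided among its owners.
All three are graphs with tiles, and they are related by comparison maps
\[
\sem{\pi}_\Sep \xrightarrow{\quad\mathcal S\quad} \sem{C}_S
\xrightarrow{\quad\mathcal L\quad} \sem{C}_L .
\]

\begin{theorem}[Asynchronous soundness]\label{thm:main}
Let $\pi$ be a CSL proof of $\Gamma\vdash\tr PCQ$.
\begin{enumerate}
\item The map $\mathcal S$ is a Code 1-fibration.
\item The map $\mathcal L\circ\mathcal S$ is a 2-fibration on Code/Code,
Code/Frame and Frame/Code tiles. A Frame/Frame tile lifts along a path exactly
when the two moves of that path bound a tile of separated states.
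\end{enumerate}
\end{theorem}

The first part implies that $C$ does not crash, since no separated state is an
error. The second implies that $C$ has no data race, either internally or with
the Frame. The theorem holds at all nodes, reachable or not, and for arbitrary
lock invariants.

The statement in \cite[\S10.2]{MS20} makes no exception for Frame/Frame tiles,
but one is necessary. Take the proof of $\tr{\emp}{\kw{skip}}{\emp}$, and let a
Frame which owns $x$ play $x:=1$ and then $x:=2$. The stateless interpretation
sees two silent steps and has a tile permuting them. That tile cannot lift,
because the two writes are not independent. Part~2 says exactly which such tiles
lift, and the answer does not depend on $C$ or $\pi$. A few definitions of
\cite{MS20} also need to be completed or corrected; they are listed in
Remark~\ref{rem:readings}.

\paragraph{Interpretation as control + machine.}
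The interpretations are built by pushouts and pullbacks of graphs which contain
every move of the Frame. Much of the proof in \cite{MS20} is spent on keeping
these moves under control. Our first step is to remove them. The Frame never
changes the control point of the Code, nor what the Code owns. One can therefore
do the whole construction without it, and put it back at the end:
\begin{center}
\fbox{Interpretation \ $=$ \ graph without Frame \ $+$ \ pairing with the machine}
\end{center}
For a code, the graph without Frame is its control graph $K$. For a proof, it is
an annotated graph $G$ above $K$, which we call its outline.

\paragraph{Race freedom as lifting + commutation.}
Our second step is to let $G$ contain nodes whose annotation is inconsistent, for
instance because two threads claim the same cell. They disappear when $G$ is
paired with the machine. As long as they are there, the parallel product of
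outlines is a plain product of graphs, the square (\ref{eq:square}) always
exists, and every tile of $K$ lifts to $G$. It only remains to see that the corner
$a*b'*c$ is consistent when the machine runs through the other three. This is
proved once, outside the induction on $\pi$, and the same argument applies when
one of the two threads is the Frame.

\paragraph{Synopsis.}
We recall the templates in \S\ref{sec:templates} and the interpretations in
\S\ref{sec:interpretation}. The proof occupies \S\ref{sec:erasing}, where the
Frame is erased, and \S\ref{sec:soundness}, where the theorem is derived. It uses
no result of \cite{MS18,MS20}. Related works are discussed in
\S\ref{sec:related}.

\section{The three templates}\label{sec:templates}

\subsection{Asynchronous graphs}

An \textbf{asynchronous graph} has nodes, edges and tiles, collectively called
\textbf{cells}. A tile has an upper and a lower path, both of length two and with
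the same ends, and a mirror tile in which they are exchanged. Morphisms preserve
this structure.

Let $f:X\to Y$ be a morphism. An edge out of $f(x)$ \textbf{lifts at} $x$ if it is
the image of an edge out of $x$. A tile with upper path $f(u)\cdot f(v)$
\textbf{lifts along} the path $u\cdot v$ if it is the image of a tile with upper
path $u\cdot v$. We call $f$ a \textbf{Code 1-fibration} if the edges played by
the Code always lift, and a \textbf{2-fibration} if the tiles always lift.

\subsection{The stateful and stateless templates}

An \textbf{address} is a variable or a heap location. A \textbf{memory} $\mu$ is a
finite partial map from addresses to values. The \textbf{memory instructions}
access the following addresses:
\[
\begin{array}{l|l|l}
\text{instruction} & \text{reads} & \text{writes}\\\hline
x:=E & \fv(E) & x\\
x:=[E] & \fv(E),\ E(\mu) & x\\
{[E]}:=E' & \fv(E),\ \fv(E') & E(\mu)\\
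x:=\kw{alloc}(E,\ell) & \fv(E) & x,\ \ell\\
\kw{dispose}(E) & \fv(E) & E(\mu)\\
\kw{test}(B) & \fv(B) & \\
\kw{nop} & &
\end{array}
\]
These addresses, except for the new location $\ell$, are the \textbf{operands}.
Suppose that $\mu$ contains all of them. The instruction is then
\textbf{blocked} in $\mu$, and has no transition, if it is a false test or if it
allocates a location already in $\mu$. Otherwise it updates $\mu$ in the usual
way. An instruction blocked in $\mu$ is thus blocked in every larger memory. An
instruction can fail only when an operand is missing; its exact behavior in that
case will not matter. The \textbf{lock instructions} $\kw P(r)$ and $\kw V(r)$
take the lock $r$ if it is free and release it if it is taken, respectively.

The \textbf{lock footprint} of a transition consists of the lock that it uses and
the location that it allocates or disposes of, if any. Its \textbf{footprint} also
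includes the addresses read and written. Lock footprints are
\textbf{independent} when they are disjoint. Footprints are independent when,
moreover, neither writes an address which the other reads or writes.

Fix a finite set of locks. The nodes of the \textbf{stateful template} $\T_S$ are
the pairs $(\mu,L)$, where $L$ is the set of locks taken, and an error node
$\err$. It has two copies of each machine transition, one played by the Code
$\Cp$ and one by the Frame $\Fp$. Its tiles are the squares in which opposite
edges have the same player, instruction and footprint, and the two footprints are
independent.

The \textbf{stateless template} $\T_L$ has the sets $L$ as nodes. For each player,
it has the edges $\kw P(r)$ and $\kw V(r)$, and loops $\kw{alloc}(\ell)$,
$\kw{dispose}(\ell)$ and $\tau$. Its tiles are defined in the same way, using lock
footprints. Note that a tile of $\T_L$ is determined by its upper path.

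An edge \textbf{executes} the instruction which labels it. In $\T_L$, the loop
$\kw{alloc}(\ell)$ executes every $x:=\kw{alloc}(E,\ell)$, the loop
$\kw{dispose}(\ell)$ executes every $\kw{dispose}(E)$, and $\tau$ executes the
other memory instructions.

We omit the error node of $\T_L$, and all tiles with an error corner. This does
not affect Theorem~\ref{thm:main}: errors have no outgoing edge and are not images
of separated states, so they occur in no tile that has to be lifted.

\subsection{Separated states}

Permissions \cite{Bornat} form a partial commutative semigroup, with an element
$\top$ such that $\top\cdot q$ is never defined. We treat the possession of a lock
as one more resource, and we make the separation product total.

A \textbf{holding} is a finite partial map which sends an address to a pair
$(v,q)$ of a value and a permission, or to $\bot$, and sends a lock to a token, or
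to $\bot$. The product $h*h'$ is computed pointwise. Where only one factor is
defined, it takes the value of that factor. Where both are, it is
$(v,q\cdot q')$ if they are $(v,q)$ and $(v,q')$ with $q\cdot q'$ defined, and
$\bot$ in every other case. Holdings form a commutative monoid with unit $\emp$.

A holding is \textbf{proper} if it never takes the value $\bot$. It then has an
underlying memory $|h|$, and all its factors are proper. A \textbf{logical state}
is a proper holding without tokens, and a \textbf{predicate} is a set of logical
states. The predicate $P*Q$ consists of the proper products of their elements. We
write $r$ for the holding made of the token of $r$ alone. A context $\Gamma$
assigns a predicate $J_r$ to each lock, and a \textbf{content} of $r$ is a holding
$\sigma*r$ with $\sigma\in J_r$.

A \textbf{separated state} $z$ consists of holdings $h_\Cp$ and $h_\Fp$ for the
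players and a holding $j_r$ for each lock. Here $j_r$ is a content of $r$ when the
lock is free, and $\emp$ when it is taken. The product $\tot(z)$ of all these
holdings must be proper and contain every token. This is the notion of
\cite[\S7.1]{MS20}, with the owner of a lock recorded by its token.

\begin{definition}
An \textbf{action} $a\to a'$ for an instruction $m$ is one of the following.
\begin{itemize}
\item For a memory instruction, $a$ is a logical state which contains the
operands of $m$, with permission $\top$ on those written, and $m$ is not blocked
in $|a|$. The state $a'$ is the result of the update, with permission $\top$ on a
new location and the other permissions unchanged.
\item For $\kw P(r)$ it is $\emp\to j$, and for $\kw V(r)$ it is $j\to\emp$, where
$j$ is any content of $r$.
\end{itemize}
A \textbf{move} between separated states \textbf{applies} this action if it
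changes the holding of its player from $a*c$ to $a'*c$ for some $c$, changes $j_r$
from $a'$ to $a$ if $m$ uses the lock $r$, and changes nothing else.
\end{definition}

A move is determined by its ends, its player and its instruction. A lock move
leaves $\tot(z)$ unchanged. For memory moves we have the usual frame property.

\begin{lemma}\label{lem:local}
Let $a\to a'$ be an action for a memory instruction $m$, and let $a*d$ be proper.
Then $m$ has a transition from $|a*d|$ if and only if $a'*d$ is proper, and this
transition leads to $|a'*d|$.
\end{lemma}

\begin{proof}
The operands are present with the same values as in $a$, so $m$ does not fail and
a test remains true. The written operands have permission $\top$ in $a$, so they
are absent from $d$. The only possible obstacle, on either side of the
equivalence, is that $m$ allocates a location of $d$.
\end{proof}

Every move therefore lies above a machine transition, through the map
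$z\mapsto|z|=(|\tot(z)|,\{r : j_r=\emp\})$, and takes the footprint of that
transition. This footprint is determined by the action applied. The template
$\T_\Sep$ has the separated states as nodes, the moves as edges, and tiles defined
as in $\T_S$.

\section{The interpretation of codes and proofs}\label{sec:interpretation}

\subsection{Operations on cobordisms}\label{sec:operations}

A \textbf{cobordism} over a template $\T$ is an asynchronous graph with a morphism
to $\T$ and two subgraphs without Code edges. These are its input and its output,
also called its \textbf{borders}. We spell out cell by cell the five operations
which \cite{MS20} obtains from pushouts and pullbacks. Over $\T_S$, the nodes
above $\err$ are identified after each operation, which is the effect of the error
monad.

\paragraph{Leaves.}
The borders of $[m]$ are two copies of the Frame part of $\T$. There is one edge
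from the first copy to the second for each Code edge of $\T$ executing $m$, and
one tile for each tile of $\T$ permuting such an edge with a Frame edge.

Over $\T_\Sep$, given sets $A$ and $A'$ of proper holdings, $[m]_{A,A'}$ is
obtained by restricting the input to the states with $h_\Cp\in A$ and the output
to those with $h_\Cp\in A'$. The cobordism $\op{Id}_A$ is a single such copy,
serving as both borders. In subscripts, a predicate $P$ stands for the set of
proper holdings which lie in $P$ once their tokens are removed.

\paragraph{Gluing.}
Start from a disjoint sum $\bigoplus_i X_i$. A \textbf{seam} is a pair $(O,I)$ of
unions of borders of the summands. Gluing along it identifies each cell of $O$
with every cell of $I$ above the same cell of $\T$, as the filling system of
\cite[\S5]{MS20} does. Besides plain sums, there are three instances.
\begin{itemize}
\item $X\seq Y$ has the seam $(\op{out}\,X,\op{in}\,Y)$, the input of $X$ and the
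output of $Y$.
\item $\op{choice}(X,Y)$ has the seam $O=I=\op{in}\,X\cup\op{in}\,Y$. This becomes
its input, and its output is $\op{out}\,X\cup\op{out}\,Y$.
\item $\op{loop}(X,Y)$ is the unfolding of $Z\mapsto(X\seq Z)\oplus Y$. It is made
of copies $X_n,Y_n$ for $n\ge0$, with seams
$(\op{out}\,X_n,\ \op{in}\,X_{n+1}\cup\op{in}\,Y_{n+1})$. Its input is
$\op{in}\,X_0\cup\op{in}\,Y_0$ and its output is $\bigcup_n\op{out}\,Y_n$.
\end{itemize}

\paragraph{Parallel product.}
Each template has a version with three players $\Cp_1,\Cp_2,\Fp$. Merging two
players, and multiplying their holdings, maps it to the two-player version. The
\textbf{view} of $\Cp_i$ merges the other Code player with the Frame. A cell of
$X_1\parallel X_2$ is a triple $(x_1,x_2,w)$, where $w$ is a three-player cell and
$x_i$ is a cell of $X_i$ above the view that $\Cp_i$ has of $w$. It lies above the
cell obtained from $w$ by merging $\Cp_1$ and $\Cp_2$. It belongs to the input, or
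to the output, when both $x_1$ and $x_2$ do.

\paragraph{Hiding.}
Let $\nabla$ be the map which forgets the lock $r$ and turns $\kw P(r)$ and
$\kw V(r)$ into $\kw{nop}$ (into $\tau$ for $\T_L$). On a separated state in which
the Frame does not hold $r$, it gives $j_r$ to the Code and removes the token of
$r$. To form $\op{hide}_r X$, keep the cells in which the Frame neither uses $r$
nor, over $\T_\Sep$, holds it. Then restrict the borders so that $r$ is free, and
relabel along $\nabla$.

\paragraph{Critical sections.}
The operation $\op{when}_r$ adds a lock $r$ to the context. Over $\T_S$ and
$\T_L$, a cell of $\op{when}_r X$ is a pair $(x,t)$, where $t$ is a cell of the
larger template in which the Code does not use $r$, and $x$ is a cell of $X$ above
$\nabla t$. Over $\T_\Sep$, one relabels $X$ by giving the token of $r$ to the
Code everywhere. The borders are inherited from $X$.

\subsection{Codes and proofs}\label{sec:rules}

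For a memory instruction $m$, call $\tr PmQ$ \textbf{valid} if every $\sigma\in P$
contains the operands of $m$, with permission $\top$ on those written, and every
action $\sigma\to\sigma'$ for $m$ with $\sigma\in P$ has $\sigma'\in Q$. The
command $\kw{skip}$ is the instruction $\kw{nop}$.

The rules of CSL and their interpretations are as follows, where $X,X_1,X_2$
interpret the premises. In the rules for $\kw{if}$ and $\kw{while}$, every state
of $P$ must contain the variables of $B$, and $[B]$ abbreviates
$[\kw{test}(B)]_{P,P\wedge B}$. The notation $P^r$ denotes the holdings of $P$
which contain the token of $r$.
\[
\renewcommand{\arraystretch}{2.4}
\begin{array}{c@{\qquad}l}
\dfrac{\tr PmQ\text{ valid}}{\tr PmQ}
 & [m]_{P,Q}\\
\dfrac{\tr P{x:=\kw{alloc}(E,\ell)}Q\text{ valid for all }\ell}
      {\tr P{x:=\kw{malloc}(E)}Q}
 & \bigoplus_\ell\,[x:=\kw{alloc}(E,\ell)]_{P,Q}\\
\dfrac{\tr P{C_1}Q\quad\tr Q{C_2}R}{\tr P{C_1;C_2}R}
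 & X_1\seq X_2\\
\dfrac{\tr{P\wedge B}{C_1}Q\quad\tr{P\wedge\neg B}{C_2}Q}
      {\tr P{\kw{if}\ B\ \kw{then}\ C_1\ \kw{else}\ C_2}Q}
 & \op{choice}([B]\seq X_1,\ [\neg B]\seq X_2)\\
\dfrac{\tr{P\wedge B}CP}{\tr P{\kw{while}\ B\ \kw{do}\ C}{P\wedge\neg B}}
 & \op{loop}([B]\seq X,\ [\neg B])\\
\dfrac{\tr{P_1}{C_1}{Q_1}\quad\tr{P_2}{C_2}{Q_2}}
      {\tr{P_1*P_2}{C_1\parallel C_2}{Q_1*Q_2}}
 & X_1\parallel X_2\\
\dfrac{\Gamma,r:J\vdash\tr PCQ}
      {\Gamma\vdash\tr{P*J}{\kw{resource}\ r\ \kw{do}\ C}{Q*J}}
 & \op{hide}_r X\\
\dfrac{\Gamma\vdash\tr{P*J}C{Q*J}}
      {\Gamma,r:J\vdash\tr P{\kw{with}\ r\ \kw{do}\ C}Q}
 & [\kw P(r)]_{P,(P*J)^r}\seq\op{when}_rX\seq[\kw V(r)]_{(Q*J)^r,Q}\\
\dfrac{\tr PCQ}{\tr{P*R}C{Q*R}}
 & X\parallel\op{Id}_R\\
\dfrac{\tr{P_1}C{Q_1}\quad\tr{P_2}C{Q_2}}{\tr{P_1\vee P_2}C{Q_1\vee Q_2}}
 & X_1\oplus X_2
\end{array}
\]
This defines $\sem\pi_\Sep$. The first eight clauses, without the sets of holdings
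in subscript, define $\sem C_S$ and $\sem C_L$. The comparison maps are induced on
the leaves by the maps between templates, and are carried along each operation.
For the frame rule one forgets the component $\op{Id}_R$, and for disjunction one
takes the comparison map on each summand.

\begin{remark}\label{rem:readings}
We depart from the letter of \cite{MS20} in four places.
\begin{enumerate}
\item The side conditions on moves displayed in its \S7.2 do not let $\kw P(r)$
and $\kw V(r)$ transfer memory, do not provide for allocation, and do not require
$\top$ for writing. We follow the ownership discipline described in words there
and in \cite{MS17}.
\item We require $r$ to be free on the borders of $\op{hide}_rX$. Otherwise they
would not lie above $P*J$ and $Q*J$.
\item Its rule for $\kw{with}$ mentions a guard which the command does not have.
We take that guard to be true. We also spell out the rule for loops and the
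interpretations of the leaves of a proof, which are left implicit.
\item We accept every valid triple as an axiom. This includes the axioms for
assignment, load and store, read with their expressions defined in the
precondition and with the equation $x=v$ conjoined by $\wedge$. In each of them,
the precondition gives $\top$ on the written address and the postcondition records
the new value.
\end{enumerate}
With these readings, all the rules of \cite[Appendix~D]{MS20} are covered.
\end{remark}

\section{Erasing the Frame}\label{sec:erasing}

\subsection{Control graphs and outlines}

\begin{definition}
A \textbf{control graph} is an asynchronous graph with sets of input and output
nodes, and with an instruction on each edge, the same on opposite edges of a tile.
An \textbf{outline} is a control graph with a holding $h(p)$ on each node, proper
or not, and on each edge an action for its instruction, such that:
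\begin{itemize}
\item[(O1)] an edge with action $a\to a'$ goes from $a*c$ to $a'*c$, for some $c$;
\item[(O2)] opposite edges of a tile have the same action, and if the two actions
are $a\to a'$ and $b\to b'$, then the corners are as in (\ref{eq:square}), for
some $c$.
\end{itemize}
\end{definition}

Given a control graph or outline $G$, let $G^\circ$ be obtained by adding an
\textbf{idle} loop at each node, two mirror tiles permuting each edge with the
idle loops at its ends, and a tile permuting each idle loop with itself. A cell
$g$ of $G^\circ$ \textbf{matches} a cell $t$ of a template, of the same dimension,
if its idle loops correspond to Frame edges and its other edges to Code edges
executing their instruction. For an outline, the template is $\T_\Sep$, and we ask
in addition that the Code hold $h(p)$ in the state corresponding to each node $p$,
and that each Code move apply the action of its edge.

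The \textbf{expansion} $\ex G$ is the cobordism whose cells are the matching pairs
$(g,t)$, with the nodes above $\err$ identified. Its borders consist of the cells
without Code edges that sit at an input or output node of $G$. A node with an
improper holding matches nothing.

\subsection{Every interpretation is an expansion}

\begin{proposition}\label{prop:normal}
For every code $C$ there is a control graph $K(C)$, and for every proof $\pi$
about $C$ there are an outline $G(\pi)$ and a morphism $f:G(\pi)\to K(C)$
preserving instructions, such that
\[
\sem C_S\cong\ex{K(C)}_S,\qquad
\sem C_L\cong\ex{K(C)}_L,\qquad
\sem\pi_\Sep\cong\ex{G(\pi)} .
\]
The maps $\mathcal S$ and $\mathcal L\circ\mathcal S$ send $(g,t)$ to the pair of
$f(g)$ and the image of $t$.
\end{proposition}

\begin{proof}
We give each operation of \S\ref{sec:operations} a counterpart which commutes with
expansion. We describe it on outlines. For control graphs, ignore the holdings and
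the actions. The node above $\err$ needs no attention, since it is unique on both
sides.

\smallskip\noindent\emph{Leaves.}
The control graph of $[m]$ is a single edge. The outline of $[m]_{A,A'}$ has $A$
as its inputs and $A'$ as its outputs. Its edges from $h\in A$ to $h'\in A'$ are
given by the actions $a\to a'$ for $m$ such that $h=a*c$ and $h'=a'*c$ for some
$c$. We take one edge per action for a lock instruction. For a memory instruction
we take a single edge, carrying any one of these actions, if there is one. Every
Code move of $[m]_{A,A'}$ then matches exactly one edge. The two Code sides of a
tile match the same edge, since the Frame move changes neither $h_\Cp$ nor a lock
used by $m$. The outline of $\op{Id}_A$ is the set $A$, without edges.

\smallskip\noindent\emph{Gluing.}
Use the same sums and seams, and identify a node of $O$ with a node of $I$ when
they have the same holding. In a control graph, identify them unconditionally. A
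border cell of an expansion amounts to a border node $p$ and a Frame cell $t$ in
which the Code holds $h(p)$. Two such cells with the same $t$ are thus identified
exactly when their nodes are. No cell containing a Code edge is identified, on
either side.

\smallskip\noindent\emph{Parallel product.}
The nodes of $G_1\mathbin\square G_2$ are \emph{all} the pairs $(p_1,p_2)$, with
holding $h(p_1)*h(p_2)$. An edge or a tile of one factor, paired with a node of the
other, gives an edge or a tile. Each pair of edges $(e_1,e_2)$ gives a square,
filled with two mirror tiles. The borders are the products of the borders.
Conditions (O1) and (O2) follow by multiplying the holdings $c$.

The cells of $(G_1\mathbin\square G_2)^\circ$ are the pairs $(g_1,g_2)$ of cells of
$G_1^\circ$ and $G_2^\circ$ in which every edge is idle on at least one side. A
cell of $\ex{G_1}\parallel\ex{G_2}$ is such a pair, together with a three-player
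cell $w$ whose views match $g_1$ and $g_2$. Merging $\Cp_1$ and $\Cp_2$ turns $w$
into a cell $t$ matching $(g_1,g_2)$. This correspondence is bijective. Indeed,
$(g_1,g_2)$ says who plays each Code edge of $t$ and how to split $h_\Cp$ at each
node, and by (O1) the resulting edges are three-player moves, with the same
footprints.

\smallskip\noindent\emph{Hiding.}
The hidden lock becomes part of the control. A node of $\op{hide}_rG$ is a pair
$(p,j)$, where $j$ is $\emp$ or a content of $r$, such that $h(p)*j$ maps $r$ to
its token. Its holding is $h(p)*j$ without that token. An edge $p\to p'$ which does
not use $r$ gives edges $(p,j)\to(p',j)$. An edge with an action $a\to a'$ on $r$
gives an edge $(p,a')\to(p',a)$, relabeled $\kw{nop}$ with the action
$\emp\to\emp$. By (O1), edges of the second kind leave $h(p)*j$ unchanged, and
edges of the first kind leave its value at $r$ unchanged. So if one end of such an
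edge is a node, then so is the other.

A tile of $G$ in which at most one of the two actions uses $r$ gives a tile for
each square of these edges above it. The borders consist of the pairs $(p,j)$ with
$p$ in a border and $j\neq\emp$. Conditions (O1) and (O2) follow by absorbing the
lock into $c$. For a control graph, $j$ is simply ``free'' or ``taken'', and
$\kw P(r)$ and $\kw V(r)$ switch it in the expected direction.

A cell of $\op{hide}_r\ex G$ is a matching pair $(g,t)$ in which the Frame has no
access to $r$. Recording next to $g$ the state of $r$ in $t$, and replacing $t$ by
$\nabla t$, gives a cell of $\ex{\op{hide}_rG}$. (An edge into $\err$ keeps the
state of $r$ at its source.) The inverse map puts the lock back. Tiles correspond
because two footprints are independent exactly when they do not both use $r$ and
are independent after $\nabla$.

\smallskip\noindent\emph{Critical sections.}
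A control graph is left unchanged. It does not mention $r$, so $g$ matches $t$
exactly when the Code does not use $r$ in $t$ and $g$ matches $\nabla t$. In an
outline, multiply every holding by the token $r$. The Frame cannot use a lock whose
token is held by the Code, so the expansion is only relabeled.

\smallskip
Now define $K(C)$ and $G(\pi)$ by the clauses of \S\ref{sec:rules}. The map $f$
forgets holdings, actions, the contents of hidden locks, the factors $\op{Id}_R$
and the choice of a disjunct. The bijections above only regroup the components of
a cell, so the comparison maps take the stated form.
\end{proof}

An immediate induction shows that every control graph built from the leaves $[m]$
by these operations has the following property:
\begin{equation}\label{eq:borders}
\begin{array}{l}
\text{it has an input and an output, no node is both,}\\
\text{and no edge enters an input or leaves an output.}
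\end{array}
\end{equation}

\section{The asynchronous soundness theorem}\label{sec:soundness}

\subsection{Comparing the outline with the control graph}

All that the logic contributes is the following property of $f$. It mentions
neither the Frame nor the templates.

\begin{definition}
Let $A$ and $A'$ be sets of proper holdings. A morphism $f:G\to K$ from an outline
to a control graph, preserving instructions, is a \textbf{certificate from $A$ to
$A'$} if:
\begin{enumerate}
\item[(a)] The inputs of $G$ are the nodes above the inputs of $K$. Above each
input of $K$, the proper holdings which occur are exactly those of $A$. The same
holds for the outputs and $A'$.
\item[(b)] Let $h(p)$ be proper, and let $e$ be an edge out of $f(p)$ with
instruction $m$. If $m=\kw P(r)$, then $e$ lifts at $p$ with action $\emp\to j$,
for every content $j$ of $r$ such that $h(p)*j$ is proper. For any other $m$,
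either $e$ lifts at $p$, or $m$ is a memory instruction blocked in $|h(p)|$.
\item[(c)] The map $f$ is a 2-fibration.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:certificate}
If $\pi$ proves $\Gamma\vdash\tr PCQ$, then $f:G(\pi)\to K(C)$ is a certificate
from $P$ to $Q$.
\end{proposition}

\begin{proof}
We follow the construction of $G(\pi)$.

\smallskip\noindent\emph{Leaves.}
Clause (a) holds by definition, and there is no tile to lift. For a memory
instruction, (b) is the validity of the triple; the tests are valid because $P$
provides the variables of $B$. For $\kw P(r)$, a proper product $h*j$ with
$h\in P$ belongs to $(P*J)^r$. For $\kw V(r)$, every holding of $(Q*J)^r$ is of the
form $j*h$ with $h\in Q$.

\smallskip\noindent\emph{Gluing.}
By inspection of the rules, all the borders in a given seam carry the same set $A$
of proper holdings. By (\ref{eq:borders}) and (a), the seam becomes a single node
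of $K$, with exactly one node above it for each $h\in A$. Clause (a) is inherited,
since a border of the result either lies in no seam, or is the seam of a
$\op{choice}$, which consists of inputs.

For (b), the edge $e$ starts at a node $k$ of some summand $K_i$, and $p$ has a
representative in $G_i$ above $k$. This is clear outside the seams, and follows
from (a) on a seam. Apply (b) to that representative.

For (c), a tile belongs to some summand $K_i$, so the two edges of a path above it
belong to $G_i$. By (\ref{eq:borders}), the middle node of its upper path is not in
a border of $K_i$. No identification takes place above that node, so the two edges
are already consecutive in $G_i$, where the tile lifts.

\smallskip\noindent\emph{Parallel product.}
Clause (a) is the definition of $*$ on predicates. For (b), an edge comes from one
factor and we apply (b) there: factors of a proper holding are proper, and a
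blocked instruction stays blocked in a larger memory. For (c), a tile which comes
from one factor lifts in that factor. A path above any other tile consists of one
edge from each factor, and $G_1\mathbin\square G_2$ has a tile for every such pair.

The frame rule is the case where the second factor is the set $R$ above the
one-node control graph.

\smallskip\noindent\emph{Hiding.}
Above an input, $j$ is a content of $r$ and $h(p)$ lacks the token of $r$. The
proper holdings are therefore those of $P*J$, and likewise those of $Q*J$ above an
output. This gives (a).

If $(p,j)$ has a proper holding, then $h(p)*j$ is proper, and we can apply (b) to
$p$. This settles the edges which do not use $r$. An edge coming from $\kw P(r)$
starts where $j$ is a content, and we choose the lift with action $\emp\to j$. An
edge coming from $\kw V(r)$ starts where $j=\emp$, and any lift will do.

For (c), lift the tile in $G$. At most one of its actions uses $r$, and opposite
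edges have the same action. Its lower path therefore acts on $j$ as its upper path
does, which gives the required tile.

\smallskip\noindent\emph{Critical sections and disjunction.}
Multiplying by the fresh token $r$ turns a certificate from $P*J$ to $Q*J$ into one
from $(P*J)^r$ to $(Q*J)^r$. For the sum of two certificates above the same control
graph, the sets in (a) are united, and (b) and (c) hold in each summand.
\end{proof}

\subsection{Proof of the theorem}

We identify the interpretations with expansions by Proposition~\ref{prop:normal},
and use the certificate $f$ of Proposition~\ref{prop:certificate}. No further
induction is needed.

\paragraph{Proof of 2-soundness.}
Everything rests on the following lemma.

\begin{lemma}[Commutation]\label{lem:commute}
Let $z\to z'\to z''$ be two moves with independent lock footprints, which apply
the actions $a\to a'$ and $b\to b'$. Suppose either that their players differ, or
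that both are played by the Code, which holds $a*b*c$, $a'*b*c$ and $a'*b'*c$ in
the three states. Then applying the two actions to the same factors in the
opposite order gives moves $z\to y\to z''$, and the resulting square is a tile of
$\T_\Sep$.
\end{lemma}

\begin{proof}
In both cases, the two players together hold $a*b*c$, $a'*b*c$ and $a'*b'*c$ in the
three states, for some $c$. Let $y$ be the family of holdings obtained from $z$ by
applying the second action only. The actions do not use the same lock, so this
makes sense, and the first action takes $y$ to $z''$. We must check that $y$ is a
separated state and that the footprints are independent.

A lock action reads nothing, writes nothing and preserves $\tot$. If one of the
actions is of this kind, the footprints are independent and $\tot(y)$ equals
$\tot(z)$ or $\tot(z'')$, so we are done.

Suppose then that both are memory actions, and that an address $x$ is written by
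one and accessed by the other. Written addresses carry $\top$ and $a'*b$ is proper,
so $x$ is absent from $a'$ or from $b$. Thus the first action disposes of $x$, or
the second allocates it. If the first disposes of $x$, then $a$ has $\top$ on $x$.
As $a*b$ is proper, $x$ is absent from $b$, so the second allocates it.
Symmetrically, if the second allocates $x$, then the first disposes of it, because
$a'*b'$ is proper. Hence $x$ lies in both lock footprints, a contradiction.

The footprints are therefore independent. In particular, at each address, $b'$
agrees with $b$ or $a$ agrees with $a'$. So $\tot(y)$ agrees there with $\tot(z)$
or with $\tot(z'')$. It is thus proper, and it has the same tokens as $\tot(z)$.
\end{proof}

Consider a path $(e_1,t_1)\cdot(e_2,t_2)$ in $\ex{G(\pi)}$, and a tile $(\theta,t)$
of $\ex{K(C)}_L$ whose upper path is its image. As $t$ is a tile of $\T_L$, the
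moves $t_1$ and $t_2$ have independent lock footprints. The tile $\theta$ lifts
along $e_1\cdot e_2$ to a tile $\hat\theta$ of $G(\pi)^\circ$. This follows from
(c) if neither edge is idle, and from the definition of $G(\pi)^\circ$ otherwise.

Suppose that at least one move is played by the Code. Then either the players
differ, or (O2) applied to $\hat\theta$ gives the decomposition required by
Lemma~\ref{lem:commute}. The lemma yields a tile $\hat t$ with upper path
$t_1\cdot t_2$, which matches $\hat\theta$ by construction. Its image in $\T_L$ has
the same upper path as $t$, and so equals $t$. Hence $(\hat\theta,\hat t)$ is the
required lift.

If both moves are played by the Frame, then $\hat\theta$ is idle, and matches every
tile $\hat t$ of $\T_\Sep$ with upper path $t_1\cdot t_2$. By the same argument, a
lift exists exactly when such a tile does. This proves part~2 of
Theorem~\ref{thm:main}. \qed

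\paragraph{Proof of 1-soundness.}
Let $(p,z)$ be a node of $\ex{G(\pi)}$, and let $(e,t)$ be a Code edge of
$\ex{K(C)}_S$ out of $(f(p),|z|)$, with instruction $m$. The holding $h(p)$ is
proper, since it is a factor of $\tot(z)$. It suffices to find a lift $\hat e$ of
$e$ at $p$ which matches a move out of $z$ above $t$.

Suppose that $m$ is a memory instruction. It is not blocked in $|h(p)|$, for it
would then be blocked in $|\tot(z)|$ and $t$ would not exist. So (b) gives a lift
$\hat e$, which goes from $a*c$ to $a'*c$ by (O1). Apply Lemma~\ref{lem:local},
with $d$ the product of $c$, $h_\Fp$ and all the $j_r$. It shows that replacing
$a*c$ by $a'*c$ in $z$ is a move above $t$. In particular, $t$ does not lead to
$\err$.

If $m=\kw P(r)$, then $r$ is free in $z$ and $h(p)*j_r$ is proper, so (b) gives a
lift with action $\emp\to j_r$. If $m=\kw V(r)$, then (b) gives a lift with some
action $j\to\emp$, and $j_r=\emp$ because $r$ is taken. In both cases the action
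applies to $z$ and preserves $\tot(z)$, so it gives a move above $t$. This proves
part~1 of Theorem~\ref{thm:main}. \qed

\section{Related works}\label{sec:related}

The theorem, the templates and the interpretations are due to Melli\`es and
Stefanesco \cite{MS17,MS18,MS20}. The proof in
\cite[\S\S10.3--10.5 and Appendix~E]{MS20} carries four structural conditions on
cobordisms, a strictness condition on comparison maps and the two fibration
properties through every operation. It relies on adhesivity, van Kampen squares
and tiny objects to handle the pushouts. What remains here of those side
conditions is (\ref{eq:borders}) and clause (a). In \cite[\S9.1]{MS20}, a single
instruction is already interpreted by a pullback from a two-node graph with Frame
loops. Proposition~\ref{prop:normal} extends that description to all codes and
proofs.

The closest work in spirit is that of Hayman and Winskel \cite{HW}. Their Petri net
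semantics separates control from shared state, and derives the independence of
parallel events from ownership. Lemma~\ref{lem:commute} is a version of that
argument with permissions. Their results concern nets, and do not give the lifting
properties between cobordisms.

Describing a thread without its environment, by letting it receive any state of
the invariant when it takes a lock, goes back to the local enabling relation of
Brookes \cite{Brookes}. Gotsman, Berdine and Cook \cite{GBC} use thread-local
annotations of program points in a soundness proof. Vafeiadis \cite{Vafeiadis}
gives a short proof of soundness for an interleaving semantics, and our clause (b)
plays the role of his safety predicate. Lemma~\ref{lem:local} is the standard
locality property \cite{COY}. The product of control graphs is the usual one of
directed topology \cite{FGHMR}, and the use of a total product with invalid
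elements is familiar from Iris \cite{Iris}. Our contribution is to combine these
ideas into a normal form for the cobordisms, in which tiles lift unconditionally.

\section{Conclusion}

The two parts of the asynchronous soundness theorem have different sources. The
rules of CSL ensure that the Code owns what it is about to use, which gives the
1-fibration. The 2-fibration only requires that concurrent steps act on separate
factors of the state. This is built into the product of outlines, and the rest is a
property of the machine. To extend the theorem with a new memory instruction, it
is therefore enough to give its actions and to check Lemmas~\ref{lem:local}
and~\ref{lem:commute} for them, together with the persistence of blocking in larger
memories.

\end{document}
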